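\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rg}{\rho_{\rm GUE}}
\newcommand{\omu}{\oint\frac{d\mu}{2\pi i}\,}

\begin{document}

\title{Density of scattering resonances in a system with partially broken time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering matrix of a chaotic cavity or a disordered grain has poles whose imaginary parts are the widths of resonances. The distribution of these widths is known when time-reversal symmetry is either exact or completely absent. We find it throughout both crossovers connecting these limits, orthogonal--unitary and symplectic--unitary, for any number of channels with arbitrary and unequal transparencies. The derivation starts from an exact Kac--Rice representation of the random-matrix model and requires neither replicas nor analytic continuation. The result is the unitary distribution plus the derivative of an explicit integral. For identical channels it reduces to single integrals and their products, which also gives explicit formulas for nonideal leads in the pure orthogonal and symplectic classes. We show that the average width is insensitive to symmetry breaking and obtain the crossover laws for narrow and broad resonances.
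\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave entering a chaotic cavity or a disordered metallic grain is trapped for some time in quasistationary states. These states appear as complex poles of the scattering matrix, and the imaginary parts of the poles set their decay rates. The distribution of these resonance widths is a basic characteristic of an open quantum system. It has long been studied within random matrix theory (RMT) \cite{SZ,FS97,Review} and is accessible in microwave experiments \cite{Kuhl,Akhshani}.

The distribution depends on the symmetry of the Hamiltonian. Fyodorov and Sommers \cite{FS97} found it in the unitary class, and Sommers, Fyodorov, and Titov \cite{SFT} obtained a threefold integral in the orthogonal class. Recently, Kurilov and Ostrovsky \cite{KO} derived one integral formula for all three Wigner--Dyson classes and samples of any geometry. For small grains of orthogonal and symplectic symmetry, they evaluated it explicitly for an ideal lead and in the weak coupling limit. In the symplectic class, they also solved the case of one pair of channels with arbitrary coupling. The current state of the subject is reviewed in Ref.~\cite{Review}.

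All these results assume that time-reversal symmetry is exact or fully destroyed. A grain in a weak magnetic field, or a microwave billiard with a magnetized ferrite \cite{Dietz}, belongs to neither limit. Many quantities are known in the crossover, including level correlations \cite{PM,MP,AIE}, eigenfunction statistics \cite{SI,FE,LBB}, time delays \cite{FSS}, and distributions of scattering amplitudes \cite{Gluth}. To our knowledge, however, the resonance widths have been found only to first order in the coupling to the lead \cite{AHW}, where they are intensities of eigenfunctions of the closed system. The general crossover is posed as an open problem in Ref.~\cite{KO}. The method of that work does not apply to it directly. It relies on a sigma-model weight that depends only on the Cartan angles, and a weak magnetic field destroys this invariance.

In this paper, we will solve the problem in the ergodic regime, where RMT applies. We will count resonances through their eigenvectors, using the Kac--Rice approach introduced for non-Hermitian matrices by Fyodorov \cite{KacRice}. This approach was applied to complex symmetric Gaussian matrices in Ref.~\cite{AFS}. The work closest to ours in method is that of Crumpton and Mezzadri \cite{CM}, who interpolated between those matrices and the Ginibre ensemble. In the scattering problem, the anti-Hermitian part is instead a fixed matrix of finite rank, and the answer depends on every channel transparency. We will simplify the resulting integrals by separating total divergences, a device used in Ref.~\cite{KO} for the pure classes.

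Our main results are Eqs.~(\ref{mainO}) and (\ref{mainS}). They give the distribution for any strength of symmetry breaking and any set of channels. The distributions for small grains in all three Wigner--Dyson classes are their endpoints.

The paper is organized as follows. Section~\ref{Sec:formalism} defines the model and expresses the density of poles through an average determinant. In Sec.~\ref{Sec:general}, we derive the distribution in both crossovers. In Sec.~\ref{Sec:average}, we compute its first moment. Section~\ref{Sec:identical} treats identical channels and various limiting cases, and Sec.~\ref{Sec:summary} collects the results. Three Appendices contain the average of the determinant, the partial integrations, and the justification of the limit of large matrices.

\section{General formalism}
\label{Sec:formalism}

\subsection{Statement of the problem}

We describe the grain by a Gaussian Hermitian $N\times N$ matrix $H$ with zero mean and the covariance \cite{PM,MP}
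\begin{equation}
 \langle H_{ij}H_{kl}\rangle=\frac1N\bigl(\delta_{il}\delta_{jk}+\tau\,C_{ik}C_{jl}\bigr),
 \qquad \tau=1-\frac{\kappa}{N}.
 \label{cov}
\end{equation}
Time reversal acts as $\mathcal Tv=C\bar v$. In the orthogonal case $C=1$. In the symplectic case, $N$ is even and $C$ is block diagonal with blocks $i\sigma_y$. The value $\kappa=0$ gives the Gaussian orthogonal or symplectic ensemble, and $\kappa\to\infty$ gives the unitary one (GUE). The level spacing at the band center is $\Delta=\pi/N$, with Kramers partners counted separately. Generic matrix elements of the $\mathcal T$-odd part of $H$ have the variance $\kappa\Delta^2/2\pi^2$.

For a lead with $M$ channels, the scattering poles are the eigenvalues of \cite{VWZ,SZ}
\begin{equation}
 H_{\rm eff}=H-i\Gamma,\qquad \Gamma=\operatorname{diag}(\gamma_1,\ldots,\gamma_M,0,\ldots,0).
\end{equation}
The numbers $\gamma_c>0$ are arbitrary, except that in the symplectic case they form equal Kramers pairs. Thus $\Gamma$ commutes with $\mathcal T$. They are related to the transparencies $T_c$ by
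\begin{equation}
 g_c=\frac{\gamma_c^{-1}+\gamma_c}{2}=\frac{2}{T_c}-1,\qquad
 k_c=\frac{\gamma_c^{-1}-\gamma_c}{2},\qquad k_c^2=g_c^2-1.
\end{equation}

Let $\rho_N(z)$ be the average density of poles in the complex plane. We take $z=-i\eta$ and measure the width by $y=2\pi\eta/\Delta=2N\eta$, as in Ref.~\cite{KO}. Our goal is the distribution
\begin{equation}
 \rho(y)=\lim_{N\to\infty}\frac{\pi}{2N^2}\,\rho_N\Bigl(-\frac{iy}{2N}\Bigr)
\end{equation}
at fixed $y>0$, $\kappa\ge0$, $M$, and $\gamma_c$. The known unitary result \cite{FS97} is
\begin{equation}
 \rg(y)=\frac12\int_{-1}^1ds\omu e^{y(\mu-s)}\prod_{c=1}^M\frac{g_c+s}{g_c+\mu}.
 \label{GUE}
\end{equation}
Here and below, the $\mu$ contour runs counterclockwise around all singularities. They always lie on the real axis at $\mu\le-1$.

\subsection{Counting the eigenvectors}

Unit eigenvectors of $H_{\rm eff}$, taken up to a phase, are the zeros of the vector field $(1-vv^\dagger)H_{\rm eff}v$ on the complex projective space. A small shift $\delta v\perp v$ of an eigenvector changes this field by $(1-vv^\dagger)(H_{\rm eff}-z)\delta v$. The Jacobian of the zero is therefore $|\det_\perp(z-H_{\rm eff})|^2$, where the determinant is taken in the space orthogonal to $v$. Since the projective space has the volume $\pi^{N-1}/(N-1)!$, the Kac--Rice formula reads \cite{KacRice}
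\begin{equation}
 \rho_N(-i\eta)=\frac{\pi^{N-1}}{(N-1)!}\,
 \bigl\langle\delta(\eta-v^\dagger\Gamma v)\,p(v)\,\mathcal D(v)\bigr\rangle_v .
 \label{KR}
\end{equation}
The average is over uniformly distributed $v$. The factor $p(v)$ is the probability density of the Gaussian variables $v^\dagger Hv$ and $(1-vv^\dagger)Hv$ at the values $0$ and $i(1-vv^\dagger)\Gamma v$. The factor $\mathcal D(v)$ is the average Jacobian conditioned on these values.

Choose a unit vector $w\perp v$ such that the plane spanned by $v$ and $w$ is $\mathcal T$-invariant. Let $\mathsf P$ project onto the orthogonal complement of this plane. By Eq.~(\ref{cov}), $H$ splits into three independent parts:
\begin{enumerate}
\item[(i)] the $2\times2$ block $h$ in the plane;
\item[(ii)] the vectors $\xi=\mathsf PHv$ and $\zeta=\mathsf PHw$;
\item[(iii)] the block $H'=\mathsf PH\mathsf P$ of size $N-2$, which again has the covariance (\ref{cov}).
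\end{enumerate}
The conditions imposed in Eq.~(\ref{KR}) are
\begin{equation}
 h_{vv}=0,\qquad h_{wv}=iw^\dagger\Gamma v,\qquad \xi=i\mathsf P\Gamma v .
 \label{cond}
\end{equation}
Accordingly, $p=p_hp_\xi$. The determinant has the bordered form
\begin{gather}
 \det\nolimits_\perp(z-H_{\rm eff})=\det\begin{pmatrix}x_0&r^\dagger\\ a&A\end{pmatrix},
 \qquad A=z-H'+i\mathsf P\Gamma\mathsf P,\label{border}\\
 x_0=z-h_{ww}+iw^\dagger\Gamma w,\qquad a=-\zeta+i\mathsf P\Gamma w,\qquad r=-\zeta-i\mathsf P\Gamma w .
 \label{xar}
\end{gather}

We rescale the channel components of the eigenvector, $\varphi_c=\sqrt{2N\gamma_c}\,v_c$. Stirling's formula then turns Eq.~(\ref{KR}) into
\begin{equation}
 \rho(y)=\lim_{N\to\infty}\frac{\pi^2}{\sqrt{2\pi N}}
 \left\langle\delta\Bigl(y-\sum_c|\varphi_c|^2\Bigr)\,p_h\,\Bigl(\frac\pi N\Bigr)^{N-2}p_\xi\,
 \frac{\mathcal D}{N^2e^{-N}}\right\rangle_v .
 \label{master}
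\end{equation}
The channel components of $v$ and $w$ are of order $N^{-1/2}$. Hence $\mathsf P$ can be dropped in $\mathsf P\Gamma v$, $\mathsf P\Gamma w$, and $\mathsf P\Gamma\mathsf P$ to leading order. Appendix~\ref{App:limit} shows that the limit can be taken under the average over $v$.

\subsection{Average determinant}

The block $H'$ is not affected by the conditions (\ref{cond}). We average over it in Appendix~\ref{App:det}, using only anticommuting fields. This gives a compact zero-dimensional sigma model. Below, the index $j$ runs over all $N-2$ basis states, with $\gamma_j=0$ outside the channels.

In the orthogonal case, let $\sigma=1-s^2$ and $\Pi_j=1+2s\gamma_j+\gamma_j^2$. To leading order in $N$,
\begin{gather}
 \frac{\langle|\det_\perp|^2\rangle_{H'}}{N^2e^{-N}}
 =\int_{-1}^1ds\int_0^\sigma dt\,e^{-ys-\kappa t}\,\mathcal X\prod_c2\gamma_c(g_c+s),\label{detO}\\
 \mathcal X=\Bigl|x_0+i\sum_j\frac{(s+\gamma_j)\bar r_ja_j}{\Pi_j}\Bigr|^2
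 +(\sigma-t)\sum_j\frac{|r_j|^2}{\Pi_j}\sum_j\frac{|a_j|^2}{\Pi_j}
 +t\Bigl|\sum_j\frac{r_ja_j}{\Pi_j}\Bigr|^2 .\label{XO}
\end{gather}

In the symplectic case, let $\tilde D_c=g_c^2+n^2+m^2+2g_cnm-1$. Then
\begin{gather}
 \frac{\langle|\det_\perp|^2\rangle_{H'}}{N^2e^{-N}}
 =\frac14\int_{-1}^1dn\,dm\,e^{-ynm-\kappa(1-n^2)}\,\mathcal X\prod_c2\gamma_c\sqrt{\tilde D_c},\label{detS}\\
 \mathcal X=\Bigl|x_0+i\sum_jf'_j\bar r_ja_j\Bigr|^2+(1-m^2)\sum_jf_j|r_j|^2\sum_jf_j|a_j|^2+\mathcal X_C .\label{XS}
\end{gather}
Outside the channels, $f_j=n$ and $f'_j=nm$. In the channels, $f_c=(g_cn+m)/(2\gamma_c\tilde D_c)$, and the value of $f_c'$ will not be needed. The term $\mathcal X_C$ is a product of two sums over Kramers pairs. They contain the combinations $a_\uparrow r_\downarrow-a_\downarrow r_\uparrow$ and their complex conjugates, respectively.

\section{Integral representation of the distribution function}
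\label{Sec:general}

\subsection{Orthogonal--unitary crossover}

Fix the phase of $v$ such that $q=v^Tv\ge0$. The quantity $q^2$ is the phase rigidity of the resonance state. We will use the variables
\begin{equation}
 \lambda=(1-q^2)^{-1/2},\qquad \ell=\lambda^2-1=q^2\lambda^2 .
\end{equation}
In terms of a real orthonormal pair $e_{1,2}$ and the angle defined by $q=\cos2\vartheta$,
\begin{equation}
 v=e_1\cos\vartheta+ie_2\sin\vartheta,\qquad
 w=e_1\sin\vartheta-ie_2\cos\vartheta=\lambda(\bar v-qv).
\end{equation}
The pair $e_{1,2}$ is uniformly distributed and independent of $q$. The density of $q$ is $(N-1)q(1-q^2)^{(N-3)/2}$. At large $N$, the variables $\sqrt N\re v_c$ and $\sqrt N\im v_c$ become independent Gaussians with variances $(1\pm q)/2$.

Consider first the vectors $\xi$ and $\zeta$. Their nonzero second moments are
\begin{equation}
 \langle|\xi_j|^2\rangle=\langle|\zeta_j|^2\rangle=\frac1N,\qquad
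 \langle\xi_j^2\rangle=-\langle\zeta_j^2\rangle=\frac{\tau q}N,\qquad
 \langle\xi_j\zeta_j\rangle=\frac{\tau}{\lambda N}.
\end{equation}
With $\lambda_\tau=(1-\tau^2q^2)^{-1/2}$, this implies
\begin{gather}
 (\pi/N)^{N-2}p_\xi=\lambda_\tau^{N-2}\exp\bigl[-N\lambda_\tau^2(\xi^\dagger\xi-\tau q\re\xi^T\xi)\bigr],\label{pxi}\\
 \zeta=\frac{\tau\lambda_\tau^2}{\lambda}(\bar\xi-\tau q\xi)+\zeta',\qquad
 \langle|\zeta_j'|^2\rangle=\frac{(1-\tau^2)\lambda_\tau^2}{N}\simeq\frac{2\kappa\lambda^2}{N^2},\qquad
 \langle\zeta_j'^2\rangle=-\tau q\langle|\zeta_j'|^2\rangle,
\end{gather}
where $\zeta'$ is independent of $\xi$. The prefactor in Eq.~(\ref{pxi}) combines with the density of $q$ into
\begin{equation}
 (N-1)\,q\lambda\,(\lambda_\tau/\lambda)^{N-2}dq\simeq Ne^{-\kappa\ell}\,\frac{d\lambda}{\lambda^2}.
 \label{qweight}
\end{equation}

Next, write $h=h_0+h_1\sigma_x+h_2\sigma_y+h_3\sigma_z$ in the basis $e_{1,2}$. The variance of $h_2$ is $\kappa/2N^2$, and the other three variances are $(1+\tau)/2N$. We have
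\begin{equation}
 h_{vv}=h_0+qh_3+h_2/\lambda,\qquad h_{wv}=h_3/\lambda-qh_2+ih_1,\qquad
 h_{ww}=h_{vv}-2\lambda(q\re h_{wv}+h_2).
\end{equation}
Hence $p_h\simeq\lambda(N/2\pi)^{3/2}$, and the conditions (\ref{cond}) leave the distribution of $h_2$ unchanged to leading order. The border (\ref{xar}) becomes
\begin{equation}
 x_0=\frac{iq\lambda^2}{N}\Bigl(qy-\sum_c\bar\varphi_c^2\Bigr)+2\lambda h_2,\qquad
 a_j=i\lambda\sqrt{\frac{2\gamma_j}N}\,\bar\varphi_j-\zeta'_j,\qquad
 r_j=iq\lambda\sqrt{\frac{2\gamma_j}N}\,\varphi_j-\zeta'_j .
\end{equation}

Each sum in Eq.~(\ref{XO}) is of order $1/N$. Its part bilinear in $\zeta'$ can be replaced by the mean, while the part linear in $\zeta'$ is of order $N^{-3/2}$. Define
\begin{equation}
 \hat W=\sum_c\frac{|\varphi_c|^2}{g_c+s},\qquad \hat V=\sum_c\frac{k_c\varphi_c^2}{g_c+s}.
\end{equation}
The last three sums in Eq.~(\ref{XO}) then equal $\lambda^2/N$ times $q^2\hat W+2\kappa$, $\hat W+2\kappa$, and $-q(\hat W+2\kappa)$, respectively. In the first term we use $\gamma_c-g_c=-k_c$ and average over $h_2$. The limit of $N^2\mathcal X$ is
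\begin{equation}
 \mathcal Y=\bigl|\ell y-q\lambda^2\hat V+2\kappa s\lambda^2\bigr|^2+2\kappa\lambda^2
 +\lambda^2(\hat W+2\kappa)\bigl[\sigma(\ell\hat W+2\kappa\lambda^2)-2\kappa t\bigr].
 \label{Ycal}
\end{equation}
Collecting all factors in Eq.~(\ref{master}), we obtain the joint distribution of the width and the phase rigidity:
\begin{equation}
 \rho(y,\lambda)=\frac{e^{-\kappa\ell}}{4\lambda}\int_{-1}^1\!ds\int_0^\sigma\!dt\,e^{-ys-\kappa t}
 \int\prod_c\Bigl[\frac{\lambda(g_c+s)\,d^2\varphi_c}{\pi}\,
 e^{-\lambda^2(g_c|\varphi_c|^2-qk_c\re\varphi_c^2)}\Bigr]
 \delta\Bigl(y-\sum_c|\varphi_c|^2\Bigr)\mathcal Y .
 \label{joint}
\end{equation}

It remains to integrate over $\varphi_c$ and $\lambda$. The first integral becomes Gaussian after a Laplace transform of the delta function. The result is expressed through
\begin{gather}
 D_c=g_c^2+\lambda^2+\mu^2+2g_c\lambda\mu-1,\qquad
 \Phi=e^{y(\lambda\mu-s)}\prod_c\frac{g_c+s}{\sqrt{D_c}},\qquad \chi=e^{-\kappa(1-s^2)},\label{PhiO}\\
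 U=y-\sum_c\frac{g_c^2-1}{(g_c+s)D_c},\qquad
 W=\sum_c\frac{g_c\lambda+\mu}{(g_c+s)D_c},\qquad
 W'=\sum_c\frac{g_c\mu+\lambda}{(g_c+s)D_c}.\label{sumsO}
\end{gather}
Each root has its cut between the two zeros of $D_c$ and behaves as $\mu$ at infinity. Two partial integrations, carried out in Appendix~\ref{App:parts}, remove all products of channel sums and give
\begin{equation}
 \boxed{\;\rho(y)=\rg(y)+\frac{dY}{dy},\qquad
 Y=\frac12\int_1^\infty\!d\lambda\int_{-1}^1\!ds\omu e^{-\kappa(\lambda^2-1)}\,\Phi\,
 \bigl[\chi U+\lambda(1-\chi)W'\bigr].\;}
 \label{mainO}
\end{equation}
This is our first main result. It holds for all $\kappa\ge0$ and any transparencies. In the limit $\kappa\to\infty$, the $\lambda$ integral is of order $1/\kappa$, and Eq.~(\ref{GUE}) is recovered.

The variables $(-s,-\mu,\lambda)$ correspond to the Cartan variables $(\lambda_{\rm F},\lambda_{\rm B},\lambda_{\rm B2})$ of Ref.~\cite{KO}. The two bosonic variables play different roles here. One of them measures the phase rigidity, and the other is conjugate to the width. Only the former feels the magnetic field.

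\subsection{Symplectic--unitary crossover}

Now $w=\mathcal Tv$ is automatically orthogonal to $v$, so there is no analogue of $q$. We also have $w^\dagger\Gamma v=0$ and $w^\dagger\Gamma w=\eta$. We assume $\kappa>0$; the endpoint $\kappa=0$ is discussed in Appendix~\ref{App:limit}.

By Eq.~(\ref{cov}), $h_{vv}$ and $h_{ww}$ have the variance $1/N$ and the covariance $\tau/N$. The element $h_{wv}$ is an independent circular Gaussian variable with the variance $\kappa/N^2$. Therefore,
\begin{equation}
 p_h=\sqrt{\frac N{2\pi}}\,\frac{N^2}{\pi\kappa},\qquad x_0=-h_{ww},\qquad
 \langle x_0\rangle=0,\qquad\langle x_0^2\rangle\simeq\frac{2\kappa}{N^2}.
\end{equation}
The components of $\xi$ are circular with the variance $1/N$. Moreover, $\zeta=\tau\mathcal T\xi+\zeta'$, where $\zeta'$ is an independent circular vector with the variance $(1-\tau^2)/N\simeq2\kappa/N^2$. The conditions (\ref{cond}) give
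\begin{equation}
 a=i(1+\tau)\mathsf P\Gamma w-\zeta',\qquad r=-i(1-\tau)\mathsf P\Gamma w-\zeta'\simeq-\zeta' .
\end{equation}

The combinations entering $\mathcal X_C$ have no part bilinear in $\zeta'$, so this term is of order $N^{-3}$. The other sums in Eq.~(\ref{XS}) are evaluated as before. Using the equal norms of $v$ and $w$ in each Kramers pair, we find
\begin{equation}
 \mathcal X\simeq\frac{2\kappa}{N^2}\Bigl[1+2\kappa n^2+n(1-m^2)\sum_c\frac{(g_cn+m)|\varphi_c|^2}{\tilde D_c}\Bigr].
 \label{XS2}
\end{equation}
The overall factor $\kappa$ cancels against $p_h$. The density of $\varphi_c$, multiplied by $(\pi/N)^{N-2}p_\xi=e^{-N\xi^\dagger\xi}$, becomes $\prod_ce^{-g_c|\varphi_c|^2}/2\pi\gamma_c$. We write the delta function in Eq.~(\ref{master}) as a Laplace integral, integrate over $\varphi_c$, and close the contour. This yields
\begin{gather}
 \rho(y)=\frac14\int_{-1}^1dn\,dm\omu e^{-\kappa(1-n^2)}\,\tilde\Phi\,\bigl[1+2\kappa n^2+n(1-m^2)\tilde W\bigr],\label{rhoS}\\
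 \tilde\Phi=e^{y(\mu-nm)}\prod_c\frac{\sqrt{\tilde D_c}}{g_c+\mu},\qquad
 \tilde W=\sum_c\frac{g_cn+m}{(g_c+\mu)\tilde D_c},\qquad
 \tilde W'=\sum_c\frac{g_cm+n}{(g_c+\mu)\tilde D_c}.
\end{gather}
The last sum will be needed shortly. The square roots come in equal pairs, so the $\mu$ integral is a finite sum of residues.

To simplify Eq.~(\ref{rhoS}), we use $(1+2\kappa n^2)e^{\kappa n^2}=\partial_n(ne^{\kappa n^2})$ and integrate by parts in $n$. Each of the boundaries $n=\pm1$ contributes $\rg/2$. The remaining bulk term contains $n[(1-m^2)\tilde W-\partial_n]\tilde\Phi$. The elementary identity $(1-m^2)(gn+m)-(g+nm)(gm+n)=-m\tilde D$ shows that
\begin{equation}
 \bigl[(1-m^2)\tilde W-\partial_n\bigr]\tilde\Phi=m\,\partial_\mu\tilde\Phi-(\mu-nm)\tilde W'\tilde\Phi .
\end{equation}
The first term vanishes upon the contour integration, and the second is a derivative in $y$. We arrive at our second main result:
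\begin{equation}
 \boxed{\;\rho(y)=\rg(y)+\frac{dY}{dy},\qquad
 Y=-\frac14\int_{-1}^1dn\,dm\omu n\,e^{-\kappa(1-n^2)}\,\tilde\Phi\,\tilde W'.\;}
 \label{mainS}
\end{equation}

\section{Average decay rate}
\label{Sec:average}

In the pure classes, the average width is given by the Moldauer--Simonius relation \cite{Moldauer,Simonius,FS97,KO}
\begin{equation}
 \langle y\rangle=\frac12\sum_c\ln\frac{g_c+1}{g_c-1}=-\frac12\sum_c\ln(1-T_c).
 \label{MS}
\end{equation}
We will now derive it for arbitrary $\kappa$, assuming all $g_c>1$. Since $\rg$ satisfies Eq.~(\ref{MS}) and $Y$ decays exponentially, it suffices to show that $\int_0^\infty Y\,dy=0$.

In the symplectic case, the integral over $y$ produces a pole at $\mu=nm$ outside the contour. We deform the contour outwards and pick up this pole. At $\mu=nm$,
\begin{equation}
 \tilde\Phi=\prod_c\Bigl[1-\frac{(1-n^2)(1-m^2)}{(g_c+nm)^2}\Bigr]^{1/2}\equiv\tilde\Phi_0,\qquad
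 \tilde\Phi\tilde W'=\frac{\partial_m\tilde\Phi_0}{1-n^2}.
\end{equation}
The integral over $m$ vanishes because $\tilde\Phi_0=1$ at both ends.

In the orthogonal case, we first replace $U$ by $(W'+sW)/\lambda$ in Eq.~(\ref{mainO}). By Eq.~(\ref{logder}), this changes the integrand by a derivative in $\mu$. The integral over $y$ then sets $\mu=s/\lambda$ and supplies a factor $1/\lambda$. At this value of $\mu$,
\begin{equation}
 \Phi=\prod_c\Bigl[1+\frac{\ell(\lambda^2-s^2)}{\lambda^2(g_c+s)^2}\Bigr]^{-1/2}\equiv\Phi_0,\qquad
 W'\Phi=\frac\lambda\ell\,\partial_s\Phi_0,\qquad
 \frac{\ell W'-sW}{\lambda^2}\,\Phi=\frac{(\lambda\partial_s+s\partial_\lambda)\Phi_0}{\lambda^2-s^2}.
\end{equation}
Hence
\begin{equation}
 \int_0^\infty Y\,dy=\frac12\int_1^\infty\!d\lambda\int_{-1}^1\!ds\,
 \Bigl[\frac{\lambda e^{-\kappa\ell}}{\ell}\,\partial_s
 -\frac{e^{-\kappa(\lambda^2-s^2)}}{\lambda^2-s^2}\,(\lambda\partial_s+s\partial_\lambda)\Bigr](\Phi_0-1).
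\end{equation}
Both terms are total derivatives, since $\lambda\partial_s+s\partial_\lambda$ annihilates $\lambda^2-s^2$. Their boundary contributions cancel each other at $s=\pm1$ and vanish at $\lambda=1$ and $\lambda\to\infty$. Thus Eq.~(\ref{MS}) holds throughout both crossovers.

\section{Distribution of scattering poles for identical channels}
\label{Sec:identical}

In this Section, all channels have the same parameter $g$. Equation~(\ref{GUE}) becomes
\begin{equation}
 \rg(y)=\frac{y^{M-1}}{2(M-1)!}\int_{-1}^1ds\,(g+s)^Me^{-y(g+s)},
\end{equation}
and we will evaluate the correction $Y$.

\subsection{Orthogonal--unitary crossover}

\subsubsection{General result}

Since $D=(\mu+g\lambda)^2-\ell(g^2-1)$, the contour integral is a Bessel function:
\begin{equation}
 J_\alpha=\omu\frac{e^{y\lambda\mu}}{D^\alpha}
 =\frac{(y\lambda)^{2\alpha-1}e^{-gy\lambda^2}}{\Gamma(2\alpha)}\;
 {}_0F_1\Bigl(;\alpha+\tfrac12;\tfrac14y^2\lambda^2\ell\,(g^2-1)\Bigr).
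\end{equation}
In $W'$, we write $g\mu+\lambda=g(g\lambda+\mu)-\lambda(g^2-1)$ and integrate the first term by parts in $\mu$. This gives
\begin{equation}
 Y=\frac12\int_1^\infty\!d\lambda\int_{-1}^1\!ds\,e^{-\kappa\ell-ys}(g+s)^{M-1}
 \Bigl\{y\bigl[(g+s)\chi+g\lambda^2(1-\chi)\bigr]J_{M/2}
 -M(g^2-1)\bigl[\chi+\lambda^2(1-\chi)\bigr]J_{M/2+1}\Bigr\}.
 \label{idO}
\end{equation}
Every term is a product of a $\lambda$ integral and an $s$ integral. In the pure orthogonal class, $\chi=1$, and only two such products remain for any $M$ and $g$.

For an ideal lead, $g=1$, we have
\begin{equation}
 Y=\frac{y^M}{2(M-1)!}\int_1^\infty\!d\lambda\int_{-1}^1\!ds\,[\lambda(1+s)]^{M-1}
 e^{-\kappa\ell-y(\lambda^2+s)}\bigl[(1+s)\chi+\lambda^2(1-\chi)\bigr].
 \label{idealO}
\end{equation}
The $\lambda$ integrals are incomplete gamma functions of $y+\kappa$, and the $s$ integrals reduce to error functions. At $\kappa=0$,
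\begin{equation}
 Y=\frac{e^y\,\Gamma(M/2,y)\,\gamma(M+1,2y)}{4(M-1)!\,y^{M/2+1}},
\end{equation}
which is the orthogonal result of Ref.~\cite{KO}.

\subsubsection{Asymptotics of large and small $y$}

Let $g=1$. For $y,\kappa\ll1$, Eq.~(\ref{idealO}) is dominated by $\lambda^2\sim1/(y+\kappa)$, and $1-\chi\simeq\kappa\sigma$. The fraction of resonances with width below $y$ is
\begin{equation}
 \int_0^y\rho\,dy'\simeq Y\simeq\frac{\sqrt\pi}{2\Gamma[(M+3)/2]}\,\frac{y^M}{(y+\kappa)^{M/2}}
 \Bigl[1+\frac{M}{M+2}\,\frac{\kappa}{y+\kappa}\Bigr].
 \label{smallO}
\end{equation}
Thus an arbitrarily weak field changes the law $\rho\propto y^{M/2-1}$ into $\rho\propto y^{M-1}$ for $y\ll\kappa$.

For $y\gg1$, the integral comes from $\lambda\approx1$ and $s\approx-1$, where $\chi\simeq e^{-2\kappa(1+s)}$. We obtain
\begin{subequations}\label{large}
\begin{align}
 \rho&\simeq\frac M{2y^2}\mp\frac{(1+2\kappa)M}{2y^3}, && y\gg1+\kappa,\\
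 Y&\simeq\pm\frac1{4(y+\kappa)}\Bigl[1-\Bigl(\frac y{y+2\kappa}\Bigr)^M\Bigr], && y,\kappa\gg1,
\end{align}
\end{subequations}
with the upper signs. The classical tail $M/2y^2$ is unchanged. The quantum correction at fixed $y\gg1$ first grows with $\kappa$ and disappears only for $\kappa\gg y$.

\subsubsection{Large number of channels}

For $M\gg1$ and $g=1$, the distribution has a step near $y=M/2$. We describe it by
\begin{equation}
 \rho\simeq\frac M{2y^2}f(x),\qquad y=\frac M2+\sqrt M\,x,\qquad\kappa=\sqrt M\,u .
 \label{scaling}
\end{equation}
Substitute $\lambda^2=1+2\alpha/\sqrt M$ and $s=1-2\beta/\sqrt M$ in Eq.~(\ref{idealO}). The weights become $e^{-\alpha^2-2(x+u)\alpha}$ and $e^{-(\beta-2x)^2/2}$, while the last bracket tends to $1+e^{-4u\beta}$. Integrating over $\alpha,\beta>0$, we find
\begin{equation}
 f=\frac12\erfc(-\sqrt2x)+\frac{\sqrt\pi}{16}\frac{\partial}{\partial x}
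 \Bigl\{e^{(x+u)^2}\erfc(x+u)\Bigl[\erfc(-\sqrt2x)+e^{8u(u-x)}\erfc\bigl(\sqrt2(2u-x)\bigr)\Bigr]\Bigr\}.
 \label{edgeO}
\end{equation}
After differentiation, $f/\pi$ coincides term by term with the edge density of weakly asymmetric complex Gaussian matrices found in Ref.~\cite{CM}. The edge variable and the asymmetry parameter of that work are $-x$ and $4u$. Since the two ensembles are different, this is an independent check of the full $\kappa$ dependence.

\subsubsection{Weak coupling limit}

Let $g\to\infty$ at fixed $\kappa>0$ and $gy$, taking $\gamma\to0$. Then $y$, $\hat V$, and $\hat W$ can be dropped in Eq.~(\ref{Ycal}). By Eq.~(\ref{joint}), the real and imaginary parts of $\varphi_c$ at fixed $\lambda$ are Gaussian with variances $(1\pm q)/2g$. The variable $\lambda$ has the density
\begin{equation}
 2\lambda e^{-\kappa\ell}\bigl[\kappa\mathcal F+(\kappa\lambda^2-1)(1-\mathcal F)\bigr],\qquad
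 \mathcal F=\int_0^1\chi\,ds .
 \label{weakO}
\end{equation}
This is the known eigenfunction statistics of the closed grain \cite{SI,FE,LBB}, which underlies the first-order result of Ref.~\cite{AHW}.

\subsection{Symplectic--unitary crossover}

\subsubsection{General result}

The contour integral in Eq.~(\ref{mainS}) is now a single residue. For any even $M$ and any $g$,
\begin{equation}
 Y=-\frac{y^Me^{-gy}}{4(M-1)!}\int_{-1}^1dn\,dm\;n\,(gm+n)\,
 \bigl(g^2+n^2+m^2+2gnm-1\bigr)^{M/2-1}e^{-\kappa(1-n^2)-ynm}.
 \label{idS}
\end{equation}
The integral over $m$ is elementary, so only one integral remains. For a single pair of channels,
\begin{equation}
 Y=-ye^{-gy}\int_0^1dn\,e^{-\kappa(1-n^2)}\Bigl[n\sinh(yn)-g\cosh(yn)+g\,\frac{\sinh(yn)}{yn}\Bigr].
\end{equation}
At $\kappa=0$, this gives $\rho=-\partial_y[e^{-gy}(y^{-1}\sinh y+g\operatorname{Shi}y)]$, in agreement with Ref.~\cite{KO}. For an ideal lead,
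\begin{equation}
 Y=-\frac{y^M}{4(M-1)!}\int_{-1}^1dn\,dm\;n\,(n+m)^{M-1}e^{-\kappa(1-n^2)-y(1+nm)}.
 \label{idealS}
\end{equation}

\subsubsection{Asymptotics of large and small $y$}

For $g=1$ and $y\to0$, Eq.~(\ref{rhoS}) yields
\begin{equation}
 \rho\simeq\frac{y^{M-1}}{4(M-1)!}\int_{-1}^1dn\,dm\,(n+m)^M(1+2\kappa n^2)\,e^{-\kappa(1-n^2)} .
 \label{smallS}
\end{equation}
The exponent is independent of $\kappa$. The coefficient interpolates between $2^{M+1}M/(M+2)!$ at $\kappa=0$ and $2^MM/(M+1)!$ at $\kappa\to\infty$.

For $y\gg1$, Eq.~(\ref{idealS}) is dominated by the two equivalent corners $n=-m=\pm1$. Setting $n=1-\alpha$ and $m=\beta-1$, we have the integrand $(1-\alpha)(\beta-\alpha)^{M-1}e^{-(y+2\kappa)\alpha-y\beta}$ to the required order. This reproduces Eqs.~(\ref{large}) with the lower signs. The quantum corrections in the two crossovers are therefore opposite.

\subsubsection{Large number of channels}

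In the regime (\ref{scaling}), the relevant corners are $n=m=\pm1$. We substitute $n=1-2\alpha/\sqrt M$ and $m=1-2\beta/\sqrt M$ in Eq.~(\ref{idealS}) and obtain
\begin{equation}
 f=\frac12\erfc(-\sqrt2x)-\frac1{\sqrt{8\pi}}\frac{\partial}{\partial x}
 \int_0^\infty d\alpha\,d\beta\,\exp\Bigl[-\frac{(\alpha+\beta-2x)^2}{2}-2\alpha\beta-4u\alpha\Bigr].
 \label{edgeS}
\end{equation}
As in the orthogonal case, the step acquires its unitary shape only for $\kappa\gg\sqrt M$.

\subsubsection{Weak coupling limit}

For $g\to\infty$ at fixed $gy$, the term with $\tilde W$ in Eq.~(\ref{rhoS}) is negligible, and $\tilde D\simeq g^2$. The integral of $(1+2\kappa n^2)e^{-\kappa(1-n^2)}$ over $n$ equals $2$. Hence
\begin{equation}
 \rho=\frac{g^My^{M-1}}{(M-1)!}\,e^{-gy}
 \label{weakS}
\end{equation}
for all $\kappa$. The symplectic--unitary crossover thus shows up in the widths only beyond first order in the coupling.

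\section{Summary and discussion}
\label{Sec:summary}

We have found the distribution of resonance widths in a chaotic cavity or a disordered grain for an arbitrary degree of time-reversal symmetry breaking. Equations~(\ref{mainO}) and (\ref{mainS}) cover both crossovers to the unitary class, with no restriction on the number of channels or their transparencies. In the orthogonal case, we have also obtained the joint distribution (\ref{joint}) of the width and the phase rigidity. At $\kappa=0$, Eqs.~(\ref{idO}) and (\ref{idS}) extend the explicit formulas of Ref.~\cite{KO} to any $M$ and $g$. Table~\ref{Tab} lists these results.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Orthogonal--unitary & Symplectic--unitary\\
\hline
Arbitrary transparencies & Eq.~(\ref{mainO}) & Eq.~(\ref{mainS})\\
Identical channels, any $M$ and $g$ & Eq.~(\ref{idO}) & Eq.~(\ref{idS})\\
Ideal lead & Eq.~(\ref{idealO}) & Eq.~(\ref{idealS})\\
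Narrow resonances, $g=1$ & Eq.~(\ref{smallO}) & Eq.~(\ref{smallS})\\
Broad resonances, $g=1$ & Eq.~(\ref{large}), upper signs & Eq.~(\ref{large}), lower signs\\
Many channels, $g=1$ & Eq.~(\ref{edgeO}) & Eq.~(\ref{edgeS})\\
Weak coupling & Eq.~(\ref{weakO}) & Eq.~(\ref{weakS})
\end{tabular}
\end{ruledtabular}
\caption{Formulas for the distribution of scattering poles at finite symmetry breaking $\kappa$.}
\label{Tab}
\end{table}

Our checks are analytic, and we have not performed simulations. The general formulas reproduce known distributions in all three pure classes, the Moldauer--Simonius relation, the weak coupling limit, and the edge profile of Ref.~\cite{CM}.

Two problems remain outside this work. First, our results are restricted to the ergodic regime. The formula of Ref.~\cite{KO} also covers extended samples of pure symmetry, and we have not derived its crossover analogue for such samples. Second, we have not treated the crossover between the orthogonal and symplectic classes induced by weak spin-orbit coupling.

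\appendix

\section{Average of the bordered determinant}
\label{App:det}

In this Appendix, we derive Eqs.~(\ref{detO})--(\ref{XS}). The determinant (\ref{border}) equals $(x_0-r^\dagger Ga)\det A$ with $G=A^{-1}$. We represent $|\det A|^2$ as a Grassmann integral of $\exp(\bar\psi^RA\psi^R+\bar\psi^AA^\dagger\psi^A)$. The factors $G_{ij}$ and $\bar G_{kl}$ correspond to insertions of $\bar\psi^R_j\psi^R_i$ and $\bar\psi^A_k\psi^A_l$.

Averaging over $H'$ produces the factor
\begin{equation}
 \exp\Bigl\{-\frac1{2N}\sum_{\alpha,\beta=R,A}\bigl[(\bar\psi^\alpha\psi^\beta)(\bar\psi^\beta\psi^\alpha)
 +\tau(\bar\psi^\alpha C\bar\psi^\beta)(\psi^\alpha C\psi^\beta)\bigr]\Bigr\}.
\end{equation}
It equals the average of
\begin{equation}
 \exp\Bigl\{i\sum_{\alpha,\beta}\bigl[b_{\alpha\beta}\bar\psi^\alpha\psi^\beta
 +\tfrac12c_{\alpha\beta}\bar\psi^\alpha C\bar\psi^\beta+\tfrac12\bar c_{\alpha\beta}\psi^\alpha C\psi^\beta\bigr]\Bigr\}
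\end{equation}
over $2\times2$ matrices with the normalized weight $\propto\exp[-\frac N2(\tr b^2+\tau^{-1}\tr cc^\dagger)]$. Here $b$ is Hermitian. The matrix $c$ is antisymmetric in the orthogonal case and symmetric in the symplectic case.

Let $\Lambda_{x,y,z}$ be the Pauli matrices in the $RA$ space, and let $\epsilon_j=\gamma_j-\eta$. The remaining quadratic term is $i\sum_j\epsilon_j\bar\psi_j\Lambda_z\psi_j$. The Grassmann integral thus factorizes over basis states or Kramers pairs.

\subsection{Orthogonal case}

Write $b_{RR}=b_0+s$, $b_{AA}=b_0-s$, $d=b_{RA}$, and $t=|c_{RA}|^2$. Each basis state contributes
\begin{equation}
 \Pi_j=(s+\epsilon_j)^2+|d|^2+t-b_0^2 .
\end{equation}
By Wick's theorem, $G_{ij}$ is replaced by $\delta_{ij}G^R_i$, and $\bar G_{kl}$ by $\delta_{kl}G^A_k$, where $G_j^{R/A}=i[b_0\mp(s+\epsilon_j)]/\Pi_j$. For their product,
\begin{equation}
 G_{ij}\bar G_{kl}\to\delta_{ij}\delta_{kl}G^R_iG^A_k+\frac{|d|^2\delta_{ik}\delta_{jl}+t\,\delta_{il}\delta_{jk}}{\Pi_i\Pi_j}.
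 \label{WickO}
\end{equation}
The denominators cancel against $\prod_j\Pi_j$, so the full integrand is regular.

Set $R^2=s^2+|d|^2+t$. The large-$N$ weight is the $N$th power of $(R^2-b_0^2)e^{-R^2-b_0^2}$. Its modulus is maximal on the four-sphere $R=1$, $b_0=0$, and at the two points $R=0$, $b_0=\pm1$. The isolated points give contributions smaller by $N^{-2}$.

The Gaussian normalization is $(N/\pi)^3$, and each of the two directions transverse to the sphere gives $\sqrt{\pi/2N}$. The area element is $2\pi^2ds\,dt$ with $0<t<1-s^2$. Together, these factors give $N^2e^{-N}ds\,dt$. On the sphere, the states outside the channels yield $(1-2\eta s+\eta^2)^N\to e^{-ys}$, and the factor $\tau^{-1}$ in the weight yields $e^{-\kappa t}$. Each channel gives $2\gamma_c(g_c+s)$. With $|d|^2=\sigma-t$ in Eq.~(\ref{WickO}), we obtain Eqs.~(\ref{detO}) and (\ref{XO}).

\subsection{Symplectic case}

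For each Kramers pair, combine the fields into $\bar\Psi=(\bar\psi_\uparrow,-\psi_\downarrow)$ and $\Psi=(\psi_\uparrow,\bar\psi_\downarrow)$. The exponent becomes
\begin{equation}
 i\bar\Psi(B+\epsilon_j\Lambda_z)\Psi,\qquad B=\begin{pmatrix}b&c\\ \bar c&b^T\end{pmatrix},
\end{equation}
and the pair contributes $\det(B+\epsilon_j\Lambda_z)$. The weight of $B$ tends to $\exp(-\frac N4\tr B^2-\frac\kappa2\tr cc^\dagger)$.

Let $\mathcal G_j$ be the upper left $2\times2$ block of $(B+\epsilon_j\Lambda_z)^{-1}$. Wick's theorem gives $G_{ij}\to-i\delta_{ij}\mathcal G_i^{RR}$, $\bar G_{kl}\to-i\delta_{kl}\mathcal G_k^{AA}$, and
\begin{equation}
 G_{ij}\bar G_{kl}\to-\delta_{ij}\delta_{kl}\mathcal G_i^{RR}\mathcal G_k^{AA}
 +\delta_{ik}\delta_{jl}\mathcal G_i^{RA}\mathcal G_j^{AR}+(\ldots)\,C_{il}C_{jk}.
 \label{WickS}
\end{equation}
The last term produces $\mathcal X_C$.

The matrices $B$ obey $B^T=\sigma_xB\sigma_x$, where $\sigma_{x,y,z}$ now act on the block index. A fixed unitary transformation maps them onto real symmetric $4\times4$ matrices. At $\kappa=0$, their eigenvalues therefore have the density \cite{Mehta}
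\begin{equation}
 \frac{(N/2)^5}{48\pi}\,e^{-\frac N4\sum_iB_i^2}\prod_{i<j}|B_i-B_j| .
\end{equation}
After multiplication by $(\det B)^{N/2}$, the integral concentrates at $B_i=\pm1$. The leading contribution comes from the six points with $\tr B=0$. The others are smaller by at least $N^{-1/2}$. Each leading point gives $16\,(4\sqrt\pi N^{-3/2})^2e^{-N}$ times the normalization constant. The total is $N^2e^{-N}$ times the invariant average over the manifold $B^2=1$, $\tr B=0$.

To parametrize this manifold, we use two commuting triplets of Pauli matrices,
\begin{equation}
 \boldsymbol\Sigma=(\sigma_x\Lambda_y,\,\sigma_y\Lambda_y,\,\sigma_z),\qquad
 \boldsymbol\Xi=(\sigma_z\Lambda_x,\,\Lambda_y,\,\sigma_z\Lambda_z),\qquad \Lambda_z=\Sigma_3\Xi_3 .
\end{equation}
Then $B=(\mathbf n\cdot\boldsymbol\Sigma)(\mathbf m\cdot\boldsymbol\Xi)$ with independent uniform unit vectors $\mathbf n$ and $\mathbf m$. Denote their third components by $n$ and $m$. We have $b=n\,\mathbf m\cdot\boldsymbol\Lambda$, $\tr B\Lambda_z=4nm$, and $\tr cc^\dagger=2(1-n^2)$. This gives the measure and the exponent in Eq.~(\ref{detS}). Outside the channels, $\mathcal G_j\simeq b$.

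For a channel, rotate the vectors to $\mathbf n=(n_\perp,0,n)$ and $\mathbf m=(m_\perp,0,m)$. Then
\begin{equation}
 (B+\gamma\Lambda_z)^2=2\gamma\,(g+nm-n_\perp m_\perp\Sigma_2\Xi_2),\qquad
 (B+\gamma\Lambda_z)^{-1}=\frac{(B+\gamma\Lambda_z)(g+nm+n_\perp m_\perp\Sigma_2\Xi_2)}{2\gamma\tilde D}.
\end{equation}
It follows that the determinant is $4\gamma^2\tilde D$ and that $\mathcal G^{AA}=-\mathcal G^{RR}$. The coefficient of $\Sigma_3\Xi_1$ in the inverse is $\mathcal G^{RA}=m_\perp(gn+m)/(2\gamma\tilde D)$. Substitution in Eq.~(\ref{WickS}) gives Eq.~(\ref{XS}).

\section{Partial integrations in the orthogonal case}
\label{App:parts}

In this Appendix, we derive Eq.~(\ref{mainO}) from Eq.~(\ref{joint}). Omitting the channel index, we abbreviate
\begin{equation}
 F=g+s,\qquad L=g\lambda+\mu,\qquad L'=g\mu+\lambda,\qquad \nu=\mu-\lambda s,\qquad \bar\chi=1-\chi .
\end{equation}
These quantities obey
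\begin{equation}
 D=L^2-\ell k^2,\qquad \nu=L-\lambda F,\qquad gL=\lambda k^2+L',\qquad (g-s)F=k^2+\sigma .
 \label{algebra}
\end{equation}

Write the delta function as $\lambda\int\frac{d\mu}{2\pi i}\exp[\lambda\mu(y-\sum|\varphi_c|^2)]$ along the imaginary axis. Each channel then has the Gaussian weight $(\lambda/\pi)\exp[-\lambda(L|\varphi|^2-\sqrt\ell\,k\re\varphi^2)]$. Its integral is $D^{-1/2}$, and its moments are $\langle|\varphi|^2\rangle=L/\lambda D$ and $\langle\varphi^2\rangle=\sqrt\ell\,k/\lambda D$. For $y>0$, the contour can be closed to the left. Applying Wick's theorem to Eq.~(\ref{Ycal}), we obtain
\begin{gather}
 \rho=\frac14\int d\lambda\,ds\omu e^{-\kappa\ell}\Phi\int_0^\sigma dt\,e^{-\kappa t}\langle\mathcal Y\rangle,\\
 \langle\mathcal Y\rangle=\ell(\ell U^2+\sigma W^2+S)+4\kappa s\lambda^2\ell U+2\kappa\sigma\lambda(\lambda^2+\ell)W
 +4\kappa^2\lambda^4+2\kappa\lambda^2-2\kappa t(\lambda W+2\kappa\lambda^2),\\
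 S=\sum_c\frac{2k^2L^2+\sigma(L^2+\ell k^2)}{F^2D^2}.
\end{gather}
The $t$ integrals are $I=\int_0^\sigma e^{-\kappa t}dt=\bar\chi/\kappa$ and $\kappa\int_0^\sigma te^{-\kappa t}dt=I-\sigma\chi$.

Introduce two divergence-free vector fields, $Z_1=\partial_s+\lambda\partial_\mu$ and $Z_2=\partial_\lambda-s\partial_\mu$. They act as
\begin{equation}
 Z_1F=1,\qquad Z_1D=2\lambda L,\qquad Z_2F=0,\qquad Z_2L=g-s,\qquad Z_2D=2(L'-sL).
\end{equation}
Together with Eq.~(\ref{algebra}), this gives
\begin{equation}
 Z_1\ln\Phi=\ell U+\nu W,\qquad Z_2\ln\Phi=\nu U-\sigma W,\qquad \partial_\mu\ln\Phi=\lambda U-sW-W'.
 \label{logder}
\end{equation}
The contribution of one channel to $Z_1U-Z_2W$, multiplied by $F^2D^2$, is
\begin{equation}
 k^2(D+2\lambda LF)-(g-s)FD+2LF(L'-sL)=2(k^2+\sigma)L^2-\sigma D .
\end{equation}
This equals the numerator of $S$. Hence all quadratic terms combine into a divergence:
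\begin{equation}
 (\ell U^2+\sigma W^2+S)\,\Phi=Z_1(U\Phi)-Z_2(W\Phi).
\end{equation}

The coefficient $\ell Ie^{-\kappa\ell}$ of this expression vanishes at $\lambda=1$ and $s=\pm1$. There is no contribution from $\lambda\to\infty$ either, since the contour integral decays as a Gaussian in $\lambda$ for $y>0$. Partial integration thus replaces $\ell I(\ell U^2+\sigma W^2+S)$ by $2s\ell\chi U+2\lambda(I-\ell\bar\chi)W$. Collecting terms, we find
\begin{gather}
 \rho=\frac12\int d\lambda\,ds\omu e^{-\kappa\ell}\Phi\,K,\\
 K=s\ell(\chi+2\lambda^2\bar\chi)U+\lambda\bigl[\sigma\chi+(\sigma\lambda^2-s^2\ell)\bar\chi\bigr]W
 +\lambda^2(2\kappa\lambda^2-1)\bar\chi+2\kappa\lambda^2\sigma\chi .
\end{gather}

Finally, let $\theta=\chi+\lambda^2\bar\chi$ and $\Phi_\kappa=e^{-\kappa\ell}\Phi$. Then
\begin{equation}
 \Phi_\kappa K=\partial_y\bigl[\Phi_\kappa(\theta U-s\lambda\bar\chi W)\bigr]
 +Z_1\bigl(s\lambda^2\bar\chi\,\Phi_\kappa\bigr)-Z_2\bigl(\lambda\theta\,\Phi_\kappa\bigr).
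 \label{div}
\end{equation}
To verify this identity, compare the coefficients of $U$, $W$, and $1$, using Eq.~(\ref{logder}) and
\begin{equation}
 \partial_y\Phi=(\lambda\nu+s\ell)\Phi,\qquad\partial_yU=1,\qquad\partial_s\chi=2\kappa s\chi .
\end{equation}
The second term of Eq.~(\ref{div}) integrates to zero because $\bar\chi=0$ at $s=\pm1$. The third term leaves the boundary value $\Phi|_{\lambda=1}$, which gives $\rg$. In the first term,
\begin{equation}
 \theta U-s\lambda\bar\chi W=\chi U+\lambda\bar\chi W'+\lambda\bar\chi\,\partial_\mu\ln\Phi .
\end{equation}
The last part drops out of the contour integral, and Eq.~(\ref{mainO}) follows.

\section{Limit of large matrices}
\label{App:limit}

Equation~(\ref{KR}), the Gaussian conditioning, and the integrals over $b$ and $c$ in Appendix~\ref{App:det} are exact at finite $N$. For given $q<1$ and $\varphi$, the limit involves only Laplace's method in a fixed number of variables and moments of $\zeta'$. It remains to bound the integrand of the average over $v$. Since $y>0$ is fixed, $\varphi$ runs over a compact sphere.

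In the symplectic case, all rescaled factors are uniformly bounded on this sphere. Moreover, the factor $1/(1-\tau)$ in $p_h$ cancels at finite $N$, because $r$ and $x_0$ are both of order $\sqrt{1-\tau}$. The convergence is therefore uniform as $\kappa\to0$. Eigenvalues depend continuously on the matrix, so Eq.~(\ref{mainS}) also holds at $\kappa=0$, with both Kramers partners counted.

In the orthogonal case, only the region $q\to1$ needs attention. Apart from the explicit powers of $N$, the border, $p_h$, and the Jacobians are bounded by a fixed power of $\lambda$. After multiplication by $(\lambda_\tau/\lambda)^{N-2}$ from Eq.~(\ref{qweight}), they are bounded by a fixed power of $\lambda_\tau\le\lambda$.

Let $E$ be the $M\times2$ matrix of channel components of $e_1$ and $e_2$. Denote the smallest eigenvalue of $1-E^TE$ by $\delta$. The density of $E$ is proportional to
\begin{equation}
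 \det(1-E^TE)^{(N-M-3)/2}\le\delta^{(N-M-3)/2}.
\end{equation}
We distinguish two cases, with $c_1,c_2>0$ depending only on $y$ and $\gamma_c$.
\begin{enumerate}
\item[(i)] If $\sum(\im\varphi_c)^2\ge y/2$, then $\sin\vartheta\le1/\lambda$ implies $\delta\le1-c_1\lambda^2/N$. The density of $E$ supplies a factor $e^{-c_2\lambda^2}$.
\item[(ii)] If $\sum(\re\varphi_c)^2\ge y/2$, then $\|\im\xi\|^2=\|\mathsf P\Gamma\re v\|^2\ge c_1\delta/N$. Equation~(\ref{pxi}) supplies a factor $e^{-c_2\delta\lambda_\tau^2}$. Multiplied by $\delta^p$ from the density of $E$, it is $O(\lambda_\tau^{-2p})$ for any fixed $p$.
\end{enumerate}
In both cases, the integrand is bounded uniformly in $q\in[0,1)$ and in large $N$. Dominated convergence then justifies taking the limit under the average in Eq.~(\ref{master}).

\end{document}
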